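\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{assum}[dfn]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vF}{\check{\mathbb{F}}}
\newcommand{\ML}{\mathbb{M}_{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the convergence of local times\\ on resistance metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

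\begin{document}
\maketitle

\begin{abstract}
Noda proved that local Gromov-Hausdorff-vague convergence of measured resistance metric spaces, together with a non-explosion condition and a metric-entropy condition, implies joint convergence of the associated processes and their local times. We give a short proof, for both deterministic and random spaces. It rests on a sub-Gaussian bound for the logarithm of a ratio of occupation times, which holds for all times at once and has no constants depending on the space. One chaining argument then constructs the local times and gives the estimate needed for their convergence. The proof also shows that Dudley's entropy condition is enough.
\end{abstract}

\section{Introduction}\label{sec:intro}

A resistance metric and a measure determine a symmetric Markov process, and one expects the process and its local times to depend continuously on these data. Croydon, Hambly and Kumagai \cite{CHK} proved this under uniform volume doubling. Croydon \cite{Cr18} then obtained convergence of the processes from a non-explosion condition alone, and Noda \cite{No} showed that the local times also converge if a metric-entropy condition is added. Later work treats other additive functionals \cite{NoSTOM} and rates of convergence for semigroups and heat kernels \cite{Oi}. The purpose of this article is to give a short proof of the two main theorems of \cite{No}.

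We keep the notation of \cite{No}. Let $G=(F,R,\rho,\mu)$ consist of a boundedly-compact metric space $(F,R)$, a root $\rho\in F$ and a Radon measure $\mu$. We write $B(x,r)$ for open balls and $F^{(r)}$ for the closure of $B(\rho,r)$. For a compact set $K$, let $N(K,\eps)$ be the least number of closed $\eps$-balls with centres in $K$ that cover $K$, and set
\[
 \Sigma_m(K,\alpha)=\sum_{k\ge m}N(K,2^{-k})^2\exp(-2^{\alpha k}).
\]

\begin{dfn}[The spaces $\F$ and $\vF$]
The space $\F$ consists of the isomorphism classes of those $G$ for which $\mu$ has full support, $R$ is the resistance metric of a regular resistance form, and $R(\rho,B(\rho,r)^c)\to\infty$ as $r\to\infty$. It carries the local Gromov-Hausdorff-vague topology. An element of $\F$ belongs to $\vF$ if for each $r>0$ there is an $\alpha\in(0,1/2)$ with $\Sigma_1(F^{(r)},\alpha)<\infty$.
\end{dfn}

Each $G\in\F$ has an associated Hunt process $X_G$. If $G\in\vF$, then almost surely there is a continuous function $L_G:F\times\Rp\to\Rp$ such that
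\begin{equation}\label{eq:occ}
 \int_0^t g(X_G(s))\,ds=\int_F g(x)L_G(x,t)\,\mu(dx)\qquad\text{for all }t\ge0\text{ and all Borel }g\ge0.
\end{equation}
This is reproved in Proposition \ref{prop:lt}. Since $\mu$ has full support, continuity and \eqref{eq:occ} determine the local times $L_G$ as a function of the path. Let $P_G$ be the law of $(X_G,L_G)$ when $X_G$ starts from $\rho$. The object of study is $\cX_G=(F,R,\rho,\mu,P_G)$, an element of the space $\ML$ recalled in Section \ref{sec:top}.

\begin{assum}\label{as:det}
The spaces $G_n=(F_n,R_n,\rho_n,\mu_n)\in\vF$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item $G_n\to G$ for some $G=(F,R,\rho,\mu)\in\F$.
\item $\lim_{r\to\infty}\liminf_{n\to\infty}R_n(\rho_n,B(\rho_n,r)^c)=\infty$.
\item For each $r>0$ there is an $\alpha_r\in(0,1/2)$ with $\lim_{m\to\infty}\limsup_{n\to\infty}\Sigma_m(F_n^{(r)},\alpha_r)=0$.
\end{enumerate}
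\end{assum}

\begin{thm}[{\cite[Theorem 1.8]{No}}]\label{thm:det}
If Assumption \ref{as:det} holds, then $G\in\vF$ and $\cX_{G_n}\to\cX_G$ in $\ML$.
\end{thm}

In the version for random spaces, $G_n$ and $G$ are defined on complete probability spaces with measures $\mathbf P_n$ and $\mathbf P$. As the next assumption presupposes, the resistances and covering numbers of $G_n$ are random variables.

\begin{assum}\label{as:ran}
The random elements $G_n$ of $\vF$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item $G_n\to G$ in distribution for some random element $G$ of $\F$.
\item $\lim_{r\to\infty}\liminf_{n\to\infty}\mathbf P_n\bigl(R_n(\rho_n,B(\rho_n,r)^c)\ge\lambda\bigr)=1$ for every $\lambda>0$.
\item For each $r>0$ there is an $\alpha_r\in(0,1/2)$ with $\lim_{m\to\infty}\limsup_{n\to\infty}\mathbf P_n\bigl(\Sigma_m(F_n^{(r)},\alpha_r)\ge\eps\bigr)=0$ for every $\eps>0$.
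\end{enumerate}
\end{assum}

\begin{thm}[{\cite[Theorem 1.10]{No}}]\label{thm:ran}
If Assumption \ref{as:ran} holds, then $G\in\vF$ almost surely, $\cX_{G_n}$ and $\cX_G$ are random elements of $\ML$, and $\cX_{G_n}\to\cX_G$ in distribution.
\end{thm}

The main idea is to compare occupation times by their ratio instead of their difference. Lemma \ref{lem:ratio} shows that the logarithm of this ratio is sub-Gaussian, uniformly over $t\in[0,\infty)$. The bound involves neither the measure nor the size of the space, so it applies directly to non-compact spaces. It concerns ordinary time integrals, so chaining it also constructs the local times. Both theorems then follow from a continuous mapping lemma.

\begin{rem}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The proof in \cite{No} obtains continuous local times from the Gaussian theory of Marcus and Rosen \cite{MR}. It derives equicontinuity on compact spaces from an inequality of Blumenthal and Getoor and the commute time identity, and reaches non-compact spaces through trace processes. It then applies precompactness criteria in $\ML$ and identifies the limit. For random spaces it adds a measurability argument and repeats the tightness argument. None of these steps is needed here.
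\item Like \cite{No}, we use Croydon's theorem on convergence of the processes alone (Theorem \ref{thm:cr}). It can simply be quoted, and then the proof ends with Section \ref{sec:ran}. For completeness, the appendix proves it in the form we use.
\item The closest relatives of Lemma \ref{lem:ratio} are Barlow's Gaussian bound for differences of truncated local times \cite[Lemma 2.8]{Ba} and Croydon's version of it for graphs \cite[Theorem 1.1(b)]{Cr15}. The exponential martingale in its proof is a standard device \cite[Section 4.3]{EK}. The chaining is Dudley's \cite{Du}, applied to averages as in \cite{GRR}. Comparing local times with averages over small balls is also the method of \cite{CHK,No}.
\item Proposition \ref{prop:conv} is stronger than Theorem \ref{thm:det}. It needs only a uniform form of Dudley's condition for the metric $\sqrt R$, and so allows $\log N(F_n^{(r)},\eps)$ to grow like $\eps^{-\alpha}$ for any $\alpha<1$, rather than $\alpha<1/2$.
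\end{enumerate}
\end{rem}

Section \ref{sec:top} recalls the topologies and gives two elementary lemmas. Section \ref{sec:lt} contains the ratio inequality and the construction of local times. Theorems \ref{thm:det} and \ref{thm:ran} are proved in Sections \ref{sec:det} and \ref{sec:ran}.

\section{Gromov-Hausdorff-type topologies}\label{sec:top}

\subsection{The spaces $\F$ and $\ML$}

The topologies in the theorems are metrizable \cite{NoMet}, and we need only their convergent sequences (see also \cite[Section 2]{No}). Let $(M,d,\rho)$ be a rooted boundedly-compact metric space. For closed subsets of $M$, write $F_n\to F$ if every point of $F$ is a limit of points $x_n\in F_n$ and every subsequential limit of such points lies in $F$. The space $\widehat C(M\times\Rp,\R)$ consists of the continuous functions $L:F\times\Rp\to\R$ with $F\subseteq M$ closed. The space $\ML$ consists of the isomorphism classes of tuples $(F,R,\rho,\mu,\pi)$, where $\pi$ is a probability measure on $D(\Rp,F)\times\widehat C(F\times\Rp,\R)$ and $D$ carries the $J_1$-topology.

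\begin{enumerate}[label=(T\arabic*)]
\item $G_n\to G$ if and only if the spaces can be embedded isometrically in some $(M,d,\rho)$, with all roots sent to $\rho$, so that $F_n\to F$ and $\mu_n\to\mu$ vaguely.
\item $L_n\to L$ in $\widehat C(M\times\Rp,\R)$ if and only if $F_n\to F$ and $L_n(x_n,t_n)\to L(x,t)$ whenever $F_n\ni x_n\to x$ and $t_n\to t$.
\item $(G_n,\pi_n)\to(G,\pi)$ in $\ML$ if and only if, for some embedding as in (T1), $\pi_n\to\pi$ weakly on $D(\Rp,M)\times\widehat C(M\times\Rp,\R)$.
\end{enumerate}

\subsection{Two elementary lemmas}

The first lemma is the extended continuous mapping theorem \cite[Theorem 18.11]{vdV} with an exceptional event allowed. The usual proof applies.

\begin{lem}\label{lem:map}
Let $Z_n\to Z$ in distribution in a metric space $E$. Let $\Phi_n,\Phi$ be maps from subsets of $E$ to another metric space, such that $\Phi_n(Z_n)$ and $\Phi(Z)$ are almost surely defined and measurable. Suppose that for each $\eps>0$ there are sets $\cA_n\subseteq\dom\Phi_n$ such that
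\begin{enumerate}[label=(\alph*)]
\item $Z_n\in\cA_n$ on an event of probability at least $1-\eps$;
\item if $z_n\in\cA_n$ and $z_n\to z\in\dom\Phi$ along a subsequence, then $\Phi_n(z_n)\to\Phi(z)$ along it.
\end{enumerate}
Then $\Phi_n(Z_n)\to\Phi(Z)$ in distribution.
\end{lem}

\begin{proof}
For a closed set $C$, let $C_m$ be the closure of $\bigcup_{n\ge m}(\cA_n\cap\Phi_n^{-1}(C))$. By (a) and the portmanteau theorem, $\limsup_nP(\Phi_n(Z_n)\in C)\le\eps+P(Z\in C_m)$. The sets $C_m$ decrease, and by (b) their intersection meets $\dom\Phi$ only inside $\Phi^{-1}(C)$. Let $m\to\infty$ and then $\eps\to0$.
\end{proof}

The second lemma restates the entropy conditions. For integers $r\ge1$ and $a\ge3$, say that $G$ satisfies $H(r,a)$ if
\[
 \log N(F^{(r)},2^{-k})\le2^{(1/2-1/a)k}\qquad\text{for all }k\ge a.
\]
This condition weakens as $a$ increases. If $\Sigma_m(F^{(r)},\alpha)\le1$, then each term of the sum is at most $1$, so
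\begin{equation}\label{eq:H}
 \Sigma_m(F^{(r)},\alpha)\le1\quad\Longrightarrow\quad H(r,a)\ \text{ for all }a\ge m\text{ with }1/2-1/a\ge\alpha.
\end{equation}

\begin{lem}\label{lem:ent}
A space $G\in\F$ belongs to $\vF$ if and only if for each $r\in\N$ it satisfies $H(r,a)$ for some $a$. Assumption \ref{as:det}(iii) holds if and only if for each $r\in\N$ there is an $a$ such that $G_n$ satisfies $H(r,a)$ for all large $n$. In that case every limit of $(G_n)$ in $\F$ belongs to $\vF$.
\end{lem}

\begin{proof}
The ``only if'' parts follow from \eqref{eq:H}. Suppose that $G_n\to G$ and $0<s\le r$. A maximal subset of $B(\rho,s)\subseteq F$ with mutual distances greater than $2\eps$ is a $2\eps$-covering of $F^{(s)}$. By (T1), for large $n$ the set $F_n^{(r)}$ contains equally many points with mutual distances greater than $2\eps$. Hence $N(F^{(s)},2\eps)\le\liminf_nN(F_n^{(r)},\eps)$.

Thus, if $G$ is a limit of spaces satisfying $H(r,a)$, and in particular if $G$ itself satisfies it, then $\log N(F^{(s)},2^{-k})\le2^{\gamma(k+1)}$ for $k\ge a$, where $\gamma=1/2-1/a$. For $\alpha\in(\gamma,1/2)$, the terms of $\Sigma_a(F^{(s)},\alpha)$ are then bounded by the summable sequence $\exp(2\cdot2^{\gamma(k+1)}-2^{\alpha k})$. This gives the remaining assertions.
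\end{proof}

\section{Resistance forms and local times}\label{sec:lt}

\subsection{Resistance forms and associated processes}

Fix $G\in\F$, with resistance form $(\cE,\cF)$, and recall that
\[
 R(\rho,A)^{-1}=\inf\{\cE(v,v):v\in\cF,\ v(\rho)=1,\ v|_A=0\}.
\]
Write $\cE_\beta(g,h)=\cE(g,h)+\beta\int gh\,d\mu$, and abbreviate $\cE(g,g)$ to $\cE(g)$. The $\cE_1$-closure $\cD\subseteq\cF$ of $\cF\cap C_c(F)$ is the domain of a regular Dirichlet form, and every point has positive capacity \cite[Theorems 9.4 and 9.9]{Ki}. The associated Hunt process $X=X_G$, with laws $(P_z)_{z\in F}$, is recurrent \cite[Lemma 2.3]{Cr18} and so has infinite lifetime. We use three basic facts.

\begin{enumerate}[label=(F\arabic*)]
\item $|g(x)-g(y)|^2\le R(x,y)\cE(g)$ for $g\in\cF$, by the definition of $R$.
\item If $g\in\cD$ and $\kappa:\R\to\R$ is $1$-Lipschitz with $\kappa(0)=0$, then $\kappa\circ g\in\cD$ and $\cE_\beta(\kappa\circ g)\le\cE_\beta(g)$ \cite[Theorem 1.4.1]{FOT}.
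\item Let $\beta>0$, and let $f$ be a bounded Borel function with compact support. Then the function $U_\beta f(z)=E_z\int_0^\infty e^{-\beta t}f(X_t)\,dt$ belongs to $\cD$, and $\cE_\beta(U_\beta f,g)=\int fg\,d\mu$ for $g\in\cD$ \cite[Theorem 4.2.3]{FOT}. There is no exceptional set, because points have positive capacity.
\end{enumerate}

The following result does not involve local times or metric entropy.

\begin{thm}[{Croydon \cite[Theorem 1.2 and Section 7]{Cr18}}]\label{thm:cr}
Let $G_n,G\in\F$ be embedded in $M$ as in (T1), and suppose that Assumption \ref{as:det}(ii) holds. Then $X_{G_n}\to X_G$ in distribution in $D(\Rp,M)$, all processes being started from $\rho$.
\end{thm}

\subsection{A ratio inequality}

For a bounded Borel function $\phi$, write $A^\phi_t=\int_0^t\phi(X_u)\,du$.

\begin{lem}\label{lem:ratio}
Let $\phi,\psi$ be bounded probability densities with respect to $\mu$ that vanish outside a compact set $S$ of diameter at most $\eps\in(0,1]$. Then, for all $z\in F$ and $s>0$,
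\[
 P_z\left(\sup_{t\ge0}\left|\log\frac{1+A^\phi_t}{1+A^\psi_t}\right|>s\right)\le4\exp\left(-\frac{s^2}{2\eps}\right).
\]
\end{lem}

\begin{proof}
Let $f=\phi-\psi$ and $h=U_\beta f$, where $\beta>0$. We first show that $h$ takes its values in an interval $[c,c+\eps]$ containing $0$. Let $I=[\min_Sh,\max_Sh]$. By (F1) and (F3),
\[
 |I|^2\le\eps\,\cE_\beta(h)=\eps\int(\phi-\psi)h\,d\mu\le\eps|I|,
\]
so $|I|\le\eps$. Let $\pi:\R\to I$ be the nearest-point map, and put $\tilde h=\pi\circ h-\pi(0)$. Since $\tilde h-h$ is constant on $S$ and $\int f\,d\mu=0$, (F3) gives $\cE_\beta(h,\tilde h-h)=0$. Hence $\cE_\beta(\tilde h-h)=\cE_\beta(\tilde h)-\cE_\beta(h)\le0$ by (F2). So $h=\tilde h$, which takes its values in $I-\pi(0)$, as required.

Now set $\theta=e^s$, $\lambda=(\theta-1)/\eps$ and $w=1+\lambda(h-c)$, so that $1\le w\le\theta$. By the Markov property, $w(X_t)+\lambda A^{f-\beta h}_t$ is a martingale. Integration by parts shows that
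\[
 Z_t=w(X_t)\exp\left(\lambda\int_0^t\frac{\phi-\psi-\beta h}{w}(X_u)\,du\right)
\]
is a local martingale. It is bounded on bounded time intervals, so it is a martingale. We have $Z_0\le\theta$ and
\[
 \log Z_t\ge\lambda\bigl(\theta^{-1}A^\phi_t-A^\psi_t-\beta\eps t\bigr).
\]
If $1+A_t^\phi>\theta(1+A_t^\psi)$, then $\lambda(\theta^{-1}A_t^\phi-A_t^\psi)>(\theta-2+\theta^{-1})/\eps\ge s^2/\eps$. Doob's maximal inequality therefore gives
\[
 P_z\bigl(1+A_t^\phi>e^s(1+A_t^\psi)\text{ for some }t\le T\bigr)\le\exp\bigl(s-s^2/\eps+\lambda\beta\eps T\bigr).
\]
Let $\beta\to0$ and then $T\to\infty$. Adding the same bound with $\phi$ and $\psi$ exchanged, and using $s\le s^2/(2\eps)+1/2$, proves the lemma.
\end{proof}

\subsection{Joint continuity and equicontinuity of local times}

For a compact set $K$ and a function $L:F\times\Rp\to\Rp$, define
\begin{align*}
 J_m(K)&=\sum_{k\ge m}2^{-k/2}\sqrt{k+\log N(K,2^{-k})},\\
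 \omega_{r,m}(L)&=\sup\left\{\left|\log\frac{1+L(x,t)}{1+L(y,t)}\right|:t\ge0,\ x,y\in F^{(r)},\ R(x,y)\le2^{-m}\right\}.
\end{align*}

\begin{prop}\label{prop:lt}
Suppose that $G\in\F$ and $J_1(F^{(r)})<\infty$ for all $r\in\N$, and let $z\in F$. Then $P_z$-almost surely there is a continuous $L:F\times\Rp\to\Rp$ satisfying \eqref{eq:occ}. Moreover, for $r\in\N$ and $m_0\ge4$,
\begin{equation}\label{eq:mod}
 P_z\bigl(\omega_{r,m}(L)\le16J_m(F^{(r)})\text{ for all }m\ge m_0\bigr)\ge1-e^{-m_0}.
\end{equation}
\end{prop}

\begin{proof}
Let $K=F^{(r)}$ and $N_k=N(K,2^{-k})$. Since $K$ is the closure of an open set, $\mu|_K$ has full support in $K$. Take the functions $(2^{1-k}-R(v,\cdot))\vee0$, with $v$ in a minimal $2^{-k}$-covering of $K$, and divide them by their sum. This gives a continuous partition of unity $\mathcal P_k$ on $K$, consisting of $N_k$ non-zero functions whose supports have diameter at most $2^{2-k}$. For $p\in\mathcal P_k$, let $\bar p=p/\int_Kp\,d\mu$, extended by zero outside $K$. Define a continuous function on $K\times\Rp$ by
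\[
 L_k(x,t)=\sum_{p\in\mathcal P_k}p(x)A_t^{\bar p}.
\]
For $k\ge4$, set
\[
 \Delta_k=\sup\left\{\left|\log\frac{1+L_k(x,t)}{1+L_{k-1}(y,t)}\right|:t\ge0,\ x,y\in K,\ R(x,y)\le2^{-k}\right\}.
\]
The numerator and denominator are convex combinations of the quantities $1+A_t^{\bar p}$ and $1+A_t^{\bar q}$, over $p\in\mathcal P_k$ with $p(x)>0$ and $q\in\mathcal P_{k-1}$ with $q(y)>0$. For each such pair, the union of the two supports has diameter at most $(4+1+8)2^{-k}\le2^{4-k}$. There are at most $N_k^2$ pairs in all, so Lemma \ref{lem:ratio} gives $P_z(\Delta_k>s)\le4N_k^2\exp(-2^{k-5}s^2)$. In particular,
\begin{equation}\label{eq:delta}
 P_z\bigl(\Delta_k>8\cdot2^{-k/2}\sqrt{k+\log N_k}\bigr)\le4e^{-2k}.
\end{equation}
By the Borel-Cantelli lemma, $\sum_k\Delta_k$ converges almost surely. Taking $x=y$, we see that $\log(1+L_k)$ converges uniformly on $K\times\Rp$, so $L_k$ converges locally uniformly to a continuous function $L$. If $R(x,y)\le2^{-m}$, we pass from $L(x,t)$ to $L(y,t)$ through $L_m(x,t)$ and $L_{m-1}(y,t)$. This gives $\omega_{r,m}(L)\le2\sum_{k\ge m}\Delta_k$, and summing \eqref{eq:delta} over $k\ge m_0$ yields \eqref{eq:mod}.

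Finally, for $g\in C(K)$,
\[
 \int_Kg(x)L_k(x,t)\,\mu(dx)=\int_0^t(1_Kg_k)(X_u)\,du,\qquad\text{where }g_k=\sum_{p\in\mathcal P_k}p\int_Kg\bar p\,d\mu .
\]
As $g_k\to g$ uniformly on $K$, the function $L(\cdot,t)$ is the density of the occupation measure on $K$. Continuous densities on $K$ are unique, so the functions obtained for different $r$ agree and define $L$ on $F\times\Rp$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

We prove a more general statement, in which $\cX_G$ is defined using Proposition \ref{prop:lt}.

\begin{prop}\label{prop:conv}
Let $G_n\to G$ in $\F$, and suppose that Assumption \ref{as:det}(ii) holds. Suppose also that, for each $r\in\N$, the sums $J_1(F^{(r)})$ and $J_1(F_n^{(r)})$, $n\ge1$, are finite, and
\begin{equation}\label{eq:dudley}
 \lim_{m\to\infty}\limsup_{n\to\infty}J_m(F_n^{(r)})=0.
\end{equation}
Then $\cX_{G_n}\to\cX_G$ in $\ML$.
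\end{prop}

\begin{proof}
Embed the spaces in $M$ as in (T1), so that $X_{G_n}\to X_G$ in distribution by Theorem \ref{thm:cr}. If a path $\xi\in D(\Rp,F_n)$ has a jointly continuous occupation density $L_n$ with respect to $\mu_n$, put $\Phi_n(\xi)=(\xi,L_n)$. Define $\Phi$ in the same way from $F$ and $\mu$. By (T3), it suffices to verify the hypotheses of Lemma \ref{lem:map}.

Given $m_0\ge4$, let $\cA_n$ be the set of paths in $\dom\Phi_n$ for which
\[
 \omega_{r,m}(L_n)\le16J_m(F_n^{(r)})\qquad\text{for all }r\in\N\text{ and }m\ge m_0+r.
\]
By \eqref{eq:mod}, $X_{G_n}\in\cA_n$ with probability at least $1-\sum_{r\ge1}e^{-m_0-r}\ge1-e^{-m_0}$. This gives (a).

For (b), let $\xi_n\in\cA_n$ converge along a subsequence to $\xi\in\dom\Phi$, and write $L_n,L$ for the densities. Let $F_n\ni x_n\to x$ and $t_n\to t$. Fix integers $r>d(\rho,x)+1$ and $m\ge m_0+r$, and put $g=(2^{-m-1}-d(x,\cdot))\vee0$. We have $\int g\,d\mu_n\to\int g\,d\mu>0$, and $\xi_n(s)\to\xi(s)$ for almost every $s$. The occupation density formula therefore gives
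\[
 \ell_{n,m}:=\frac{\int gL_n(\cdot,t_n)\,d\mu_n}{\int g\,d\mu_n}=\frac{\int_0^{t_n}g(\xi_n(s))\,ds}{\int g\,d\mu_n}
 \ \longrightarrow\ \frac{\int gL(\cdot,t)\,d\mu}{\int g\,d\mu}=:\ell_m .
\]
For large $n$, the point $x_n$ lies in $F_n^{(r)}$, and $\ell_{n,m}$ is an average of $L_n(\cdot,t_n)$ over points of $F_n^{(r)}$ within distance $2^{-m}$ of $x_n$. Hence
\[
 \limsup_{n\to\infty}\left|\log\frac{1+L_n(x_n,t_n)}{1+\ell_m}\right|\le16\limsup_{n\to\infty}J_m(F_n^{(r)}).
\]
As $m\to\infty$, the right-hand side tends to $0$, and $\ell_m\to L(x,t)$ by continuity. So $L_n(x_n,t_n)\to L(x,t)$, which is (b) by (T2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Lemma \ref{lem:ent} gives $G\in\vF$. Under $H(r,a)$ we have $J_m(F^{(r)})\le\sum_{k\ge m}2^{-k/2}\sqrt{k+2^{k/2}}$ for $m\ge a$, which is the tail of a convergent series. By Lemma \ref{lem:ent} again, Proposition \ref{prop:conv} applies.
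\end{proof}

\section{Proof of Theorem \ref{thm:ran}}\label{sec:ran}

Fix $\eps>0$. For each $j\in\N$ there is an integer $a_j\ge3$ such that, for every $n$, the space $G_n$ satisfies
\begin{equation}\label{eq:class}
 R(\rho,B(\rho,a_j)^c)\ge j\qquad\text{and}\qquad H(j,a_j)
\end{equation}
with probability at least $1-2^{-j}\eps$. Indeed, Assumption \ref{as:ran}(ii), (iii) and \eqref{eq:H} give an $a_j$ that works for all large $n$. Both conditions weaken as $a_j$ increases, and each element of $\vF$ satisfies them for large $a_j$. So we can increase $a_j$ to deal with the finitely many remaining $n$.

Let $\cA$ be the set of elements of $\F$ that satisfy \eqref{eq:class} for all $j$, and let $\bar\cA$ be its closure in $\F$. Then $\mathbf P_n(G_n\in\cA)\ge1-\eps$ for all $n$, and $\mathbf P(G\in\bar\cA)\ge1-\eps$ by the portmanteau theorem.

By Lemma \ref{lem:ent}, every sequence in $\cA$ that converges in $\F$ satisfies Assumption \ref{as:det}. Theorem \ref{thm:det} thus shows that $\bar\cA\subseteq\vF$, and that the map $\Phi:G'\mapsto\cX_{G'}$ is continuous along convergent sequences from $\cA$. By a diagonal argument, $\Phi$ is continuous on $\bar\cA$. Since $\eps$ is arbitrary and the probability spaces are complete, $G\in\vF$ almost surely, and $\Phi(G_n)$ and $\Phi(G)$ are measurable. Lemma \ref{lem:map}, with $\Phi_n=\Phi$ and $\cA_n=\cA$, completes the proof. \qed

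\appendix
\section{Convergence of the processes}

We prove Theorem \ref{thm:cr}. As in \cite{Cr18}, the point is that resolvents can be expressed through the resistance metric. Write $G_\infty=G$, and give the index $n$ to objects associated with $G_n$. We use three further properties of resistance forms \cite[Chapters 3, 4 and 6]{Ki}.

\begin{enumerate}[label=(F\arabic*),start=4]
\item If $g,v\in\cF$ are bounded, then $gv\in\cF$ and $\cE(gv)\le2\|g\|_\infty^2\cE(v)+2\|v\|_\infty^2\cE(g)$.
\item The bounded function $p_{x,y}=\frac12(R(\cdot,y)-R(\cdot,x))$ lies in $\cF$, and $\cE(p_{x,y},g)=g(x)-g(y)$ for $g\in\cF$. In particular, these functions span a dense subspace of the Hilbert space $\cF/\R$.
\item A function $k$ on a finite set $V\ni\rho$ has an extension $k_V\in\cF$ of least energy. It has the form $c+\sum_{x\in V}c_xp_{x,\rho}$ and is bounded by $\max_V|k|$.
\end{enumerate}

By Assumption \ref{as:det}(ii) and the definition of $\F$, for each $\eta>0$ there are a radius $r=r(\eta)$ and functions $v_n\in\cF_n$, $n\le\infty$, with
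\[
 0\le v_n\le1,\qquad v_n(\rho)=1,\qquad v_n=0\text{ off }B(\rho,r),\qquad\cE_n(v_n)\le\eta^2.
\]
By (F1), $1-v_n\le\eta\sqrt{d(\rho,\cdot)}$. Averaging (F1) over $B(\rho,1)$ also gives
\begin{equation}\label{eq:point}
 g(x)^2\le(b+d(\rho,x))\,\cE_{n,1}(g)\quad\text{for }g\in\cD_n,\qquad b:=1+\sup_{n\le\infty}\mu_n(B(\rho,1))^{-1}<\infty.
\end{equation}

\medskip\noindent\textit{Step 1: resolvents.}
Let $\beta>0$, $f\in C_c(M)$ and $h_n=U^n_\beta f$. We claim that $h_n(x_n)\to h_\infty(x)$ whenever $F_n\ni x_n\to x$. We may assume $f\ge0$. By symmetry $\beta\int h_n\,d\mu_n\le\int f\,d\mu_n$, and the quantities $\|h_n\|_\infty$ and $\cE_n(h_n)\le\int fh_n\,d\mu_n$ are bounded in $n$. Moreover,
\begin{equation}\label{eq:res}
 \cE_n(h_n,g)=\int(f-\beta h_n)g\,d\mu_n\qquad\text{for all bounded }g\in\cF_n.
\end{equation}
Indeed, (F3) gives this for $gv_n$. As $\eta\to0$, these functions tend to $g$ boundedly and pointwise with bounded energy, hence weakly in $\cF_n/\R$ by (F5). Taking $g=1-v_n$ in \eqref{eq:res} gives $\beta\int h_n(1-v_n)\,d\mu_n=O(\eta)$ uniformly in $n$, so the measures $h_n\mu_n$ are tight.

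By (F1), the $h_n$ are uniformly H\"older. Extend them to $M$ with the same bounds, and let $h$ be a locally uniform limit of a subsequence. Along it, $h_n\mu_n\to h\mu$ weakly. Pass to the limit in \eqref{eq:res} with $g=1$ and with $g=p_{x_n,\rho}$, and subtract the same identities for $n=\infty$. The function $k=h-h_\infty$ on $F$ is bounded, continuous and integrable, and we obtain
\[
 \int k\,d\mu=0,\qquad k(x)-k(\rho)=-\beta\int kp_{x,\rho}\,d\mu\quad\text{for }x\in F.
\]
With $k_V$ as in (F6), it follows that
\[
 0\le\cE(k_V)=\sum_{x\in V}c_x(k(x)-k(\rho))=-\beta\int kk_V\,d\mu\le\beta\|k\|_{L^1(\mu)}\|k\|_\infty.
\]
So the $k_V$ are equicontinuous, and they tend to $k$ boundedly as $V$ increases to a dense set. This gives $\int k^2\,d\mu\le0$, and the claim follows.

\medskip\noindent\textit{Step 2: exit times.}
Let $\sigma_n$ be the exit time of $X_{G_n}$ from $B(\rho,r)$, where $r=r(\eta)$. Let $\cD_n^0$ consist of the elements of $\cD_n$ that vanish off this ball. The function $q(z)=1-E_ze^{-\sigma_n}$ is the $1$-resolvent of the killed process applied to $1$. Hence $q\in\cD_n^0$ and $\cE_{n,1}(q,g)=\int g\,d\mu_n$ for $g\in\cD_n^0$ \cite[Theorem 4.4.1]{FOT}. Let $u\in\cD_n^0$ represent evaluation at $\rho$ with respect to $\cE_{n,1}$. Then $\cE_{n,1}(u)\le b$ by \eqref{eq:point}. Also $u\ge0$ by (F2), since $u$ is the unique minimizer of $\cE_{n,1}(g)-2g(\rho)$. Thus
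\[
 1=\cE_{n,1}(u,v_n)\le\eta\sqrt b+\int u\,d\mu_n=\eta\sqrt b+q(\rho),
\]
and so $P_\rho(\sigma_n\le T)\le e^T\eta\sqrt b$ for all $n$ and $T$.

\medskip\noindent\textit{Step 3: tightness.}
Let $g\in C_c(M)$. As $\beta\to\infty$, $\beta U^\infty_\beta g\to g$ locally uniformly on $F$. If $g|_F\in\cD_\infty$, this follows from convergence in the $\cE_1$-norm \cite[Lemma 1.3.3]{FOT} and \eqref{eq:point}, and the general case follows by regularity. Write $X^n=X_{G_n}$, and let $\tau_n\le T$ be stopping times and $1\ge\delta_n\to0$. Replacing $g$ by $\beta U^n_\beta g$ and using the martingale property, we see that the conditional expectation of $g(X^n_{\tau_n+\delta_n})-g(X^n_{\tau_n})$, given the past at time $\tau_n$, has $L^1$-norm at most
\[
 2\beta\|g\|_\infty\delta_n+2\sup_{F_n^{(r)}}|\beta U_\beta^ng-g|+4\|g\|_\infty P_\rho(\sigma_n\le T+1).
\]
By Steps 1 and 2, this bound vanishes as $n\to\infty$, then $\beta\to\infty$, then $\eta\to0$. Applying this to $g$ and to $g^2$ shows that $g(X^n_{\tau_n+\delta_n})-g(X^n_{\tau_n})\to0$ in $L^2$. This is Aldous' criterion \cite{Al} for tightness of the bounded processes $g(X^n)$. Tightness of $g(X^n)$ for all $g\in C_c(M)$, together with the compact containment of Step 2, implies tightness of $X^n$ \cite[Theorem 3.9.1]{EK}.

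\medskip\noindent\textit{Step 4: the limit.}
A subsequential limit $Y$ starts from $\rho$ and takes values in $F$. Consider only times outside the countable set of fixed discontinuities of $Y$. Let $t$ be such a time, and let $\Xi$ be a bounded continuous function of the values of $Y$ at finitely many such times up to $t$. The Markov property of $X^n$ and Step 1 give
\[
 E\left[\Xi\int_0^\infty e^{-\beta s}f(Y_{t+s})\,ds\right]=E\bigl[\Xi\,U_\beta^\infty f(Y_t)\bigr]\qquad\text{for }f\in C_c(M),\ \beta>0.
\]
Uniqueness of Laplace transforms and right-continuity yield $E[\Xi f(Y_{t+s})]=E[\Xi\,E_{Y_t}f(X_G(s))]$ for all $s\ge0$. So $Y$ and $X_G$ have the same finite-dimensional distributions on a dense set of times, and hence the same law. \qed

\end{document}
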